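\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ds}{\mathsf{D}_\sigma}
\newcommand{\Dr}{\mathsf{D}_\rho}
\newcommand{\rn}{\rho_0^{\otimes n}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\step}[1]{\par\smallskip\underline{\textit{#1}}:}

\begin{document}
\title{Covert Communication Over a Classical-Quantum Channel Under Trace Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the throughput-key region for covert communication over a classical-quantum channel when covertness is measured by the trace distance, which fixes the error probability of the adversary's best detector. For such channels, the optimal constant in the square-root law was previously known only with the relative entropy in place of the trace distance. For every covertness level and every maximum error probability, the region is given by a convex program over mixtures of explicit Gaussian states. The known formula for discrete memoryless channels extends to an upper bound on the throughput. This bound is tight within a factor of $\sqrt2$, and it is attained exactly when a certain signal direction commutes with the adversary's idle state. In contrast to the classical case, i.i.d.\ and constant-composition codes can be strictly suboptimal. We prove this for a family of qubit channels at every covertness level.
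\end{abstract}

\section{Introduction}

This paper determines how much information can be sent over a classical-quantum channel without being detected by a quantum adversary. In {\em covert communication}, a transmitter either sends a codeword or stays idle, and the adversary tries to tell which. If the adversary may perform any joint measurement on its $n$ outputs, the smallest sum of its false alarm and missed detection probabilities is one minus the trace distance between the two possible states. The operational requirement is therefore that this distance be at most some $\delta\in(0,1)$. The message length then grows like $\sqrt n$ \cite{Bash}, and the problem is to find the constant.

For a binary-input discrete memoryless channel (DMC), with output laws $P_0,P_1$ at the receiver and $Q_0,Q_1$ at the adversary, the constant is \cite{TB}
\begin{equation}
2\Phi^{-1}\Big(\frac{1+\delta}{2}\Big)\frac{D(P_1\|P_0)}{\sqrt{\chi_2(Q_1\|Q_0)}}.\label{classical}
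\end{equation}
For classical-quantum channels, the existing capacity theorems \cite{WangCQ,Bullock} constrain the relative entropy instead. Pinsker's inequality turns such a constraint into a guarantee on the trace distance, but we will see that this can underestimate the throughput by an arbitrarily large factor.

Our starting point is the method of Salehkalaibar, Yassaee, Tan and Ahmadipour \cite{SYTA} for masking the state of a compound channel. They compare two $n^{-1/2}$-perturbations of a common output law through a Gaussian limit. Their converse, which builds on \cite{TB}, gives the adversary a sum of single-letter scores whose law depends on a codeword only through its weight. In the quantum problem the scores do not commute, and no single score yields an optimal test. We therefore keep all of them together. Their joint limit consists of a Gaussian vector and finitely many bosonic modes. We show that this system describes the adversary exactly for optimal codes, and that the transmitter may gain by randomizing the composition of its codewords.

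\subsection{Related Works}

The optimal throughput of DMCs under a relative entropy constraint was found in \cite{WWZ,Bloch}. Tahmasbi and Bloch \cite{TB} obtained \eqref{classical}, and Zhang, Zhou and Li \cite{ZZL} recently settled the corresponding second-order term. For classical-quantum channels, Wang \cite{WangCQ} and Bullock {\em et al.}\ \cite{Bullock} found the throughput under relative entropy, and \cite{Bullock} also found the key length. The authors of \cite{Bullock} choose this criterion for its tractability, and it remains the one used in recent work \cite{KBP,TABB}. Under trace distance, Wang, Erdo\u{g}an and Bloch \cite{WEB} gave upper and lower bounds for the bosonic channel, which do not coincide. To our knowledge, no exact trace-distance result was available for a finite-dimensional adversary with noncommuting states.

The Gaussian states below are those of quantum local asymptotic normality \cite{GJ,KG}. Lemma~\ref{lem-lan} is a form of the representation theorem of that theory \cite{FY}; we include a direct proof. That theory concerns i.i.d.\ states, whereas our converse must handle arbitrary codebooks and tests that exploit a short key. It is also known, at the level of error exponents, that a composite quantum hypothesis can be harder to test than each of its members \cite{BBH,MSW}. Theorem~\ref{thm-mix} is an effect of this kind at a fixed error probability.

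\subsection{Main Contributions}
\begin{itemize}
\item We prove matching inner and outer bounds on the throughput-key region (Theorems~\ref{thm-in} and~\ref{thm-out}). The region does not depend on the allowed maximum error probability.
\item We bound the optimal throughput in closed form within a factor of $\sqrt2$, and we characterize the channels for which the analogue of \eqref{classical} is exact (Theorem~\ref{thm-closed}).
\item We exhibit qubit channels on which codes with a single composition are suboptimal for every $\delta$ (Theorem~\ref{thm-mix}).
\item We find the exact constant when the message length scales as $\sqrt n\log n$ (Theorem~\ref{thm-log}).
\end{itemize}

\subsection{Notation}
Logarithms are natural, and $\Phi$ is the standard normal distribution function. A {\em test} is an operator $0\le T\le1$. The trace distance between states is $d(\rho,\sigma)\triangleq\frac12\|\rho-\sigma\|_1=\max_T\Tr(\rho-\sigma)T$. The relative entropy is $D(\rho\|\sigma)$. The R\'enyi divergence $D_{1+s}(\rho\|\sigma)\triangleq s^{-1}\log\Tr\rho^{1+s}\sigma^{-s}$ is additive over tensor products and tends to $D(\rho\|\sigma)$ as $s\to0$.

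For a bosonic mode with annihilation operator $a$, the displacement operator and the displaced thermal state are
\begin{equation}
W(\alpha)\triangleq e^{\alpha a^\dagger-\bar\alpha a},\qquad \tau_\beta(\alpha)\triangleq(1-e^{-\beta})W(\alpha)e^{-\beta a^\dagger a}W(\alpha)^\dagger .
\end{equation}
Write $\alpha=(y_0+ip_0)/\sqrt2$ and $v=v(\beta)\triangleq\frac12\coth(\beta/2)$. In the representation that diagonalizes the position $y=(a+a^\dagger)/\sqrt2$, this state has the kernel
\begin{equation}
\big\langle m+\tfrac u2\big|\tau_\beta(\alpha)\big|m-\tfrac u2\big\rangle=\frac{1}{\sqrt{2\pi v}}\exp\Big(-\frac{(m-y_0)^2}{2v}-\frac{vu^2}{2}+ip_0u\Big).\label{kernel}
\end{equation}

\subsection{Organization}
Section~\ref{sec-model} defines the problem and the Gaussian states. Section~\ref{sec-main} contains the results and examples, and Section~\ref{sec-conc} lists open questions. Technical proofs are in the appendices.

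\section{System Model and Definitions}\label{sec-model}

The input alphabet is $\mathcal X=\{0,1,\ldots,r\}$, where $0$ is the idle symbol. Input $x$ produces a finite-dimensional state $\sigma_x$ at the receiver and a finite-dimensional state $\rho_x$ at the adversary. A sequence $x^n$ produces the tensor products $\sigma_{x^n}$ and $\rho_{x^n}$. We work under the standard conditions for the square-root law \cite{Bullock}:
\begin{itemize}
\item[(A1)] The supports of all $\rho_x$ lie in that of $\rho_0$, and likewise for the $\sigma_x$. We may thus take $\rho_0$ and $\sigma_0$ to be invertible.
\item[(A2)] The state $\rho_0$ is not a mixture of $\rho_1,\ldots,\rho_r$, and $\sigma_x\ne\sigma_0$ for some $x$.
\end{itemize}

\begin{definition}
A code of length $n$ consists of a message set $\cM$, a key set $\cK$, codewords $x^n(m,k)$, and a measurement $\{\Pi_{m|k}\}_{m\in\cM}$ for each $k\in\cK$. Its maximum error probability and the state it induces at the adversary are
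\begin{equation}
P_{\rm e}\triangleq\max_{m,k}\big(1-\Tr\sigma_{x^n(m,k)}\Pi_{m|k}\big),\qquad \bar\rho_n\triangleq\frac1{|\cM||\cK|}\sum_{m,k}\rho_{x^n(m,k)}.
\end{equation}
\end{definition}

\begin{definition}
Let $\epsilon\in[0,1)$ and $\delta\in(0,1)$. A pair $(L,S)\in(0,\infty)\times[0,\infty]$ belongs to the throughput-key region $\mathcal L^*(\epsilon,\delta)$ if some sequence of codes satisfies
\begin{equation}
\limsup_{n\to\infty} P_{\rm e}\le\epsilon,\quad \limsup_{n\to\infty} d(\bar\rho_n,\rn)\le\delta,\quad \liminf_{n\to\infty}\frac{\log|\cM|}{\sqrt n}\ge L,\quad \limsup_{n\to\infty}\frac{\log|\cK|}{\sqrt n}\le S.
\end{equation}
\end{definition}
The value $S=\infty$ places no restriction on the key. By a diagonal argument, achievability is preserved under limits of $(L,S,\delta)$.

The {\em weight vector} $t(x^n)\in\mathbb R_+^r$ lists the numbers of occurrences of $1,\ldots,r$ in $x^n$, divided by $\sqrt n$. For $t\in\mathbb R_+^r$, let $|t|\triangleq\sum_xt_x$ and
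\begin{gather}
H(t)\triangleq\sum_xt_x(\rho_x-\rho_0),\qquad \Ds(t)\triangleq\sum_xt_xD(\sigma_x\|\sigma_0),\qquad \Dr(t)\triangleq\sum_xt_xD(\rho_x\|\rho_0),\\
\cT(L,S)\triangleq\{t\in\mathbb R_+^r:\ \Ds(t)\ge L,\ \Dr(t)\le L+S\}.
\end{gather}

We write matrices in an eigenbasis of $\rho_0$, whose eigenvalues are $\lambda_j$. A Hermitian matrix $A$ is {\em centered} if $\Tr\rho_0A=0$. Let $A^\circ$ be obtained from $A$ by setting $A_{jk}$ to zero whenever $\lambda_j\ne\lambda_k$. Let $\mathcal Z$ be the real space of centered matrices that commute with $\rho_0$, with the inner product $\langle A,B\rangle\triangleq\Tr\rho_0AB$.

\begin{definition}
The {\em limit system} consists of a classical variable $z\in\mathcal Z$ and one mode $a_{jk}$ for each pair $(j,k)$ with $\lambda_j>\lambda_k$. For $t\in\mathbb R_+^r$, its state is
\begin{equation}
G_t\triangleq\mathcal N\big(\rho_0^{-1}H(t)^\circ,\,I\big)\otimes\bigotimes_{\lambda_j>\lambda_k}\tau_{\log(\lambda_j/\lambda_k)}\bigg(\frac{H(t)_{kj}}{\sqrt{\lambda_j-\lambda_k}}\bigg),\label{Gdef}
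\end{equation}
where the first factor is a normal density on $\mathcal Z$. For a finite measure $\nu$, let $G_\nu\triangleq\int G_t\,\nu(\mathrm dt)$.
\end{definition}
States and tests of this system are operator-valued functions of $z$, and $\Tr$ includes integration over $z$.

Each centered $A$ defines a score on the $n$ outputs and an observable of the limit system:
\begin{equation}
F_n(A)\triangleq\frac1{\sqrt n}\sum_{i=1}^nA^{(i)},\qquad F(A)\triangleq\langle A^\circ,z\rangle+\sum_{\lambda_j>\lambda_k}\sqrt{\lambda_j-\lambda_k}\,\big(A_{jk}a_{jk}+A_{kj}a_{jk}^\dagger\big).
\end{equation}
Here $A^{(i)}$ acts on the $i$-th output. We need to apply the same noncommutative function to both families. Let $\mathfrak A$ be the full $C^*$-algebra of the free group with one generator $u_A$ for each centered $A$. Its elements are norm limits of finite linear combinations of words in the generators. The assignments $u_A\mapsto e^{iF_n(A)}$ and $u_A\mapsto e^{iF(A)}$ extend to unital $*$-homomorphisms $\pi_n$ and $\pi$ of $\mathfrak A$. The operators $e^{iF(A)}$ include all characters of $\mathcal Z$ and all displacements, so they generate the von Neumann algebra of the limit system. Kaplansky's density theorem \cite{BR} therefore gives, for every Hermitian $Z$ with $\|Z\|_1<\infty$,
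\begin{equation}
\max_{0\le T\le1}\Tr ZT=\sup_{q\in\mathfrak A,\ 0\le q\le1}\Tr Z\pi(q).\label{kap}
\end{equation}

\begin{proposition}\label{prop}
\begin{enumerate}
\item[(i)] In the state $G_t$, the observable $F(A)$ is normal with mean $\Tr H(t)A$ and variance $\Tr\rho_0A^2$.
\item[(ii)] With $X_t\triangleq\rho_0^{-1/2}H(t)\rho_0^{-1/2}$,
\begin{equation}
G_t=G_0^{1/2}\exp\big(F(X_t)-\tfrac12\Tr\rho_0X_t^2\big)G_0^{1/2}.\label{sandwich}
\end{equation}
\item[(iii)] Let $c_n$ be a measure of mass at most one on $\mathcal X^n$. If its image under $x^n\mapsto t(x^n)$ converges weakly to $\mu$, then $\sum_{x^n}c_n(x^n)\Tr\rho_{x^n}\pi_n(q)\to\Tr G_\mu\pi(q)$ for every $q\in\mathfrak A$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app-prop}.\end{IEEEproof}

\section{Main Results and Discussions}\label{sec-main}

We first give a coding scheme and then a matching converse. Closed-form bounds and examples follow.

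\subsection{An Inner Bound to $\mathcal L^*(\epsilon,\delta)$}

\begin{theorem}\label{thm-in}
If some probability measure $\nu$ on $\cT(L,S)$ satisfies
\begin{equation}
d(G_\nu,G_0)\le\delta,\label{main}
\end{equation}
then $(L,S)\in\mathcal L^*(0,\delta)$.
\end{theorem}
\begin{IEEEproof}
The key selects a vector $t$ according to $\nu$, together with a sparse codebook whose weight vectors are close to $t$. Soft covering makes the adversary's state a mixture of product states, which we then compare with $G_\nu$.

\step{Preparations}
The map $t\mapsto G_t$ is continuous in trace norm, and achievability is preserved under limits. We may therefore assume that $\nu$ has finite support, and then also that $S<\infty$. For $t$ in the support, define
\begin{equation}
p_{n,t}(0)\triangleq1-\frac{|t|}{\sqrt n},\qquad p_{n,t}(x)\triangleq\frac{t_x}{\sqrt n}\quad(x\ne0).
\end{equation}
This input law produces $\rho_{n,t}\triangleq\rho_0+H(t)/\sqrt n$ at the adversary. Put $\hat\rho_n\triangleq\sum_t\nu(t)\rho_{n,t}^{\otimes n}$.

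\step{Codebook Generation}
Fix $\eta\in(0,L)$. Take $\lceil e^{(L-\eta)\sqrt n}\rceil$ messages and $\lceil e^{(S+2\eta)\sqrt n}\rceil$ keys. Divide the keys into classes indexed by $t$, with proportions tending to $\nu(t)$. Draw all codewords independently, using $p_{n,t}^{\times n}$ for the keys of class $t$.

\step{Evaluation of the Covertness Constraint}
No measurement on the $n$ outputs does asymptotically better than the best measurement on the limit system.
\begin{lemma}\label{lem-lan}
We have $\limsup_nd(\hat\rho_n,\rn)\le d(G_\nu,G_0)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app-lan}.\end{IEEEproof}

\step{Existence of a Good Codebook}
\begin{lemma}\label{lem-code}
There are codes with $P_{\rm e}\to0$, $d(\bar\rho_n,\hat\rho_n)\to0$, $\log|\cM|\ge(L-\eta)\sqrt n-O(\log n)$ and $\log|\cK|\le(S+2\eta)\sqrt n+O(\log n)$.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app-code}.\end{IEEEproof}

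The two lemmas and the triangle inequality show that $(L-\eta,S+2\eta)\in\mathcal L^*(0,\delta)$. Now let $\eta\to0$.
\end{IEEEproof}

\subsection{A Matching Outer Bound and an Optimality Result}

\begin{theorem}\label{thm-out}
Let $\epsilon\in[0,1)$ and $\delta\in(0,1)$. If $(L,S)\in\mathcal L^*(\epsilon,\delta)$, then some probability measure on $\cT(L,S)$ satisfies \eqref{main}. Consequently,
\begin{equation}
\mathcal L^*(\epsilon,\delta)=\big\{(L,S):\ d(G_\nu,G_0)\le\delta\ \text{for some probability measure $\nu$ on }\cT(L,S)\big\}.\label{region}
\end{equation}
\end{theorem}

In particular, the optimal throughput with an unrestricted key is, for every $\epsilon$,
\begin{equation}
L^*(\delta)=\max_{\nu:\ d(G_\nu,G_0)\le\delta}\ \ \inf_{t\in\operatorname{supp}\nu}\Ds(t).\label{capacity}
\end{equation}
Before proving Theorem~\ref{thm-out}, we compare \eqref{capacity} with \eqref{classical}. Define
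\begin{equation}
J(t)\triangleq\sum_{j,k}\frac{2|H(t)_{jk}|^2}{\lambda_j+\lambda_k},\qquad \Gamma\triangleq\max_{t\ne0}\frac{\Ds(t)}{\sqrt{J(t)}},\label{Gamma}
\end{equation}
and let $t^*$ be a maximizer. The quantity $J$ is the symmetric logarithmic derivative Fisher information. By (A2), $0<\Gamma<\infty$.

\begin{theorem}[Optimality of the Classical Formula]\label{thm-closed}
For every $\delta\in(0,1)$,
\begin{equation}
2\Gamma\sqrt{\log\frac1{1-\delta^2}}\ \le\ L^*(\delta)\ \le\ 2\Gamma\,\Phi^{-1}\Big(\frac{1+\delta}2\Big).\label{closed}
\end{equation}
The two bounds differ by a factor of at most $\sqrt2$. The upper bound holds with equality if and only if $H(t^*)$ commutes with $\rho_0$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app-closed}.\end{IEEEproof}

For a binary-input DMC, $J(t)=t^2\chi_2(Q_1\|Q_0)$, and Theorem~\ref{thm-closed} returns \eqref{classical}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm-out}]
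Reliability forces almost all codewords to have large $\Ds$. Codewords that are too heavy for the key are caught by a test built from the codebook. The others are handled by a function of the scores. These two tests need not commute, and the main step is to combine them without loss.

\step{Preparations}
Take a sequence of codes achieving $(L,S)$. We pass to subsequences freely. If $S=\infty$, put $L'\triangleq L$. If $S<\infty$, assume that $n^{-1/2}\log|\cM|\to L'\ge L$, and suppose for now that $L'$ is finite. Let $\nu_n$ be the law of $t(x^n(m,k))$ for uniform $(m,k)$.

\step{Weights of the Codewords}
\begin{lemma}\label{lem-rel}
For every $\eta>0$, $\nu_n\{t:\Ds(t)\le L'-\eta\}\to0$.
\end{lemma}
\begin{lemma}\label{lem-split}
Along a subsequence, there are sets $\mathcal G_n\subset\mathbb R_+^r$ and tests $B_n$ with two properties. First, the restriction of $\nu_n$ to $\mathcal G_n$ converges weakly to a measure $\mu$ on $\{t:\Dr(t)\le L'+S\}$. Second, $\Tr\rn B_n\to0$, while $\Tr\rho_{x^n}B_n\to1$ uniformly over codewords with $t(x^n)\notin\mathcal G_n$.
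\end{lemma}
\begin{IEEEproof}Both lemmas are proved in Appendix~\ref{app-weights}.\end{IEEEproof}

By Lemma~\ref{lem-rel}, $\mu$ is carried by $\cT(L',S)$. Write $\bar\rho_n=\omega_n+\omega_n'$, where $\omega_n$ collects the codewords with weight vectors in $\mathcal G_n$. Then $\Tr\omega_n'(1-B_n)\to0$.

\step{Trace Distance and a Hypothesis Testing Problem}
\begin{lemma}\label{lem-comb}
Let $B_n$ be tests and let $\omega'_n\ge0$ have trace at most one. Suppose that $\Tr\rn B_n\to0$ and $\Tr\omega_n'(1-B_n)\to0$. For every $q\in\mathfrak A$ with $0\le q\le1$, there are tests $T_n$ such that
\begin{equation}
T_n\le\pi_n(q),\qquad \Tr\rn\big(\pi_n(q)-T_n\big)\to0,\qquad \Tr\omega_n'T_n\to0.
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app-comb}.\end{IEEEproof}

Let the adversary declare that the transmitter is idle when $T_n$ accepts. Proposition~\ref{prop}(iii) gives
\begin{equation}
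\delta\ge\limsup_n\Tr(\rn-\omega_n-\omega_n')T_n\ge\lim_n\Tr(\rn-\omega_n)\pi_n(q)=\Tr(G_0-G_\mu)\pi(q).
\end{equation}
By \eqref{kap}, $\Tr(G_0-G_\mu)T\le\delta$ for every test $T$. The choice $T=1$ shows that $\mu$ has mass at least $1-\delta>0$. Its normalization $\nu$ satisfies $G_\nu\ge G_\mu$, and so $d(G_\nu,G_0)\le\delta$.

\step{Rescaling}
Put $c\triangleq L/L'\le1$. Take an independent copy of the limit system in the state $G_0$, and replace $z$ by $cz+\sqrt{1-c^2}\,z'$ and each $a_{jk}$ by $ca_{jk}+\sqrt{1-c^2}\,a'_{jk}$. This channel maps $G_t$ to $G_{ct}$. By data processing, the image of $\nu$ under $t\mapsto ct$ satisfies \eqref{main}, and it is carried by $\cT(L,S)$.

It remains to exclude $L'=\infty$. In that case, the argument for $S=\infty$ would give a measure on $\cT(L'',\infty)$ satisfying \eqref{main} for arbitrarily large $L''$. This contradicts inequality \eqref{half} in Appendix~\ref{app-closed}, whose proof uses only Proposition~\ref{prop}(i).
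\end{IEEEproof}

\subsection{Examples}

Suppose that the weight vectors of a code concentrate around one point, as they do for i.i.d.\ and constant-composition codes. The measure $\mu$ in the converse is then supported on one point. The best throughput of such codes is therefore
\begin{equation}
L_1(\delta)\triangleq\max\{\Ds(t):\ d(G_t,G_0)\le\delta\}.
\end{equation}
For every DMC satisfying (A1) and (A2), the proof of Theorem~\ref{thm-closed} shows that $L_1(\delta)=L^*(\delta)$. This already fails for a qubit. Take three input symbols, $\sigma_x=\rho_x$, and
\begin{equation}
\rho_0=\begin{pmatrix}\lambda_1&0\\0&\lambda_2\end{pmatrix},\qquad
\rho_1=\begin{pmatrix}\lambda_1&he^{-i\theta}\\he^{i\theta}&\lambda_2\end{pmatrix},\qquad
\rho_2=\begin{pmatrix}\lambda_1&he^{i\theta}\\he^{-i\theta}&\lambda_2\end{pmatrix},\label{qubit}
\end{equation}
where $\lambda_1>\lambda_2>0$, $0<h\le\sqrt{\lambda_1\lambda_2}$ and $0<\theta<\pi/2$. The classical part of $G_t$ does not depend on $t$. The quantum part is $\tau_\beta(\alpha)$, with
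\begin{equation}
\beta=\log\frac{\lambda_1}{\lambda_2},\qquad \alpha=\frac{h(t_1e^{i\theta}+t_2e^{-i\theta})}{\sqrt{\lambda_1-\lambda_2}}.
\end{equation}
Thus $\alpha$ ranges over the sector $|\arg\alpha|\le\theta$. Since $D(\rho_1\|\rho_0)=D(\rho_2\|\rho_0)$, the quantity $\Ds(t)$ is a fixed positive multiple of $\operatorname{Re}\alpha$.

\begin{theorem}\label{thm-mix}
For the channels in \eqref{qubit}, the following hold.
\begin{enumerate}
\item[(i)] $L^*(\delta)>L_1(\delta)$ for every $\delta\in(0,1)$.
\item[(ii)] If $\beta=10$ and $\theta$ is close enough to $\pi/2$, then $\liminf_{\delta\uparrow1}L^*(\delta)/L_1(\delta)>1.1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app-mix}.\end{IEEEproof}

The better codes fix $t_1+t_2$ and randomize $t_1-t_2$. For a classical adversary, the optimal test is a half-space and ignores shifts parallel to its boundary. The optimal quantum test is not invariant under these shifts, and the transmitter exploits this.

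The same channels show the cost of using relative entropy. Here $nD(\rho_{n,t}\|\rho_0)\to\beta|\alpha|^2$, so Pinsker's inequality certifies covertness only for $|\alpha|\le\delta\sqrt{2/\beta}$. On the other hand, $J(t)\le4|\alpha|^2$, so the lower bound in \eqref{closed} already allows $|\alpha|=\delta$. The ratio $\sqrt{\beta/2}$ is unbounded as $\lambda_2\to0$.

\subsection{Discussion}

We first drop the support condition on the receiver's side. Let $\Pi_0$ be the projection onto the support of $\sigma_0$, and put $\kappa_x\triangleq\Tr\sigma_x(1-\Pi_0)$. If some $\kappa_x$ is positive, the message length is known to scale as $\sqrt n\log n$ \cite{Bloch,Bullock}. The same Gaussian states give the constant.

\begin{theorem}\label{thm-log}
Keep the assumptions on the $\rho_x$, and suppose that $\kappa_x>0$ for some $x$. With an unrestricted key and any $\epsilon\in[0,1)$, the largest achievable value of $\liminf_n\log|\cM|/(\sqrt n\log n)$ is given by \eqref{capacity} with $\Ds(t)$ replaced by $\frac12\sum_xt_x\kappa_x$.
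\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app-log}.\end{IEEEproof}

We add three observations on \eqref{region}.
\begin{itemize}
\item The formula involves no blocklength. Membership is decided by $\Delta(L,S)\triangleq\inf_\nu d(G_\nu,G_0)$, a convex minimization over the probability measures on the polyhedron $\cT(L,S)$. We do not have a closed form for it in general, and Theorem~\ref{thm-mix} shows that point masses do not suffice.
\item Mixing has no first-order effect when the message and the key are both short. If $S<\infty$ and $\cT(L,S)$ is nonempty, then
\begin{equation}
\lim_{c\downarrow0}\frac{\Delta(cL,cS)}{c}=\min_{t\in\cT(L,S)}\tfrac12\big\|G_0^{1/2}F(X_t)G_0^{1/2}\big\|_1.
\end{equation}
Indeed, \eqref{sandwich} gives $G_{ct}-G_0=c\,G_0^{1/2}F(X_t)G_0^{1/2}+O(c^2)$ in trace norm, uniformly on the compact convex set $\cT(L,S)$, and the leading term is linear in $t$.
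\item The region is unchanged if one requires the average error probability to vanish, as in \cite{Bullock}. The converse uses reliability only in Lemma~\ref{lem-rel}. There it suffices that all but a vanishing fraction of the codewords have error probability at most $1/2$.
\end{itemize}

\section{Conclusion}\label{sec-conc}

We found the throughput-key region for covert communication over a classical-quantum channel under trace distance. The classical formula for the throughput remains exact precisely when the direction $H(t^*)$ commutes with the idle state. Otherwise the adversary gains from measuring noncommuting scores jointly, and the transmitter may recover part of the loss by randomizing its composition.

Our results concern finite input alphabets, so the codewords are product states. The exact constant for entangled codewords over a general quantum channel is not addressed here. It would also be interesting to decide whether mixing can help with a binary input alphabet, and to find the second-order term.

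\appendices

\section{Proof of Proposition~\ref{prop}}\label{app-prop}

In the undisplaced thermal state of the mode $(j,k)$, the means of $a^\dagger a$ and $aa^\dagger$ are $\lambda_k/(\lambda_j-\lambda_k)$ and $\lambda_j/(\lambda_j-\lambda_k)$. Hence
\begin{equation}
\Tr G_0F(A)F(B)=\langle A^\circ,B^\circ\rangle+\sum_{\lambda_j>\lambda_k}(\lambda_jA_{jk}B_{kj}+\lambda_kA_{kj}B_{jk})=\Tr\rho_0AB.
\end{equation}
The shifts in \eqref{Gdef} add the constant $\Tr H(t)A$ to $F(A)$. Since $G_t$ is Gaussian, it follows that
\begin{equation}
\Tr G_t\,e^{iF(A_1)}\cdots e^{iF(A_p)}=\exp\big(i\Tr H(t)A-\Tr\rho_0C\big),\label{wick}
\end{equation}
where $A\triangleq\sum_lA_l$ and $C\triangleq\frac12\sum_lA_l^2+\sum_{l<l'}A_lA_{l'}$. The case $p=1$ gives (i).

For (ii), both sides factor over the classical part and the modes. Since $X_t^\circ=\rho_0^{-1}H(t)^\circ$, the classical factor is the usual exponential tilt of a normal density. Consider a mode with $\vartheta\triangleq\lambda_k/\lambda_j$ and displacement $\alpha$. It contributes $\zeta a^\dagger+\bar\zeta a$ to $F(X_t)$, where $\zeta=\alpha(1-\vartheta)/\sqrt\vartheta$. Normal ordering gives
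\begin{equation}
\vartheta^{a^\dagger a/2}e^{\zeta a^\dagger+\bar\zeta a}\vartheta^{a^\dagger a/2}\ \propto\ e^{(1-\vartheta)\alpha a^\dagger}\vartheta^{a^\dagger a}e^{(1-\vartheta)\bar\alpha a}\ \propto\ W(\alpha)\vartheta^{a^\dagger a}W(\alpha)^\dagger .
\end{equation}
So the two sides of \eqref{sandwich} are proportional. By (i), both have trace one.

For (iii), it suffices by linearity and density to treat a word $q=u_{A_1}\cdots u_{A_p}$, because $u_A^{-1}$ and $u_{-A}$ have the same images. Then $\pi_n(q)=V^{\otimes n}$ with $V=1+iA/\sqrt n-C/n+O(n^{-3/2})$. Thus
\begin{equation}
\Tr\rho_0V=1-\frac{\Tr\rho_0C}n+O(n^{-3/2}),\qquad \Tr\rho_xV=1+\frac{i\Tr(\rho_x-\rho_0)A}{\sqrt n}+O(n^{-1}).
\end{equation}
Multiplying over the positions shows that $\Tr\rho_{x^n}\pi_n(q)$ differs by $o(1)$ from \eqref{wick} at $t=t(x^n)$, uniformly over bounded $t$. Both quantities have modulus at most one, \eqref{wick} is continuous in $t$, and weakly convergent measures are tight. This proves (iii).

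\section{Proof of Lemma~\ref{lem-lan}}\label{app-lan}

Let $T_n$ be a test with $\Tr(\hat\rho_n-\rn)T_n=d(\hat\rho_n,\rn)$, and put $R_n\triangleq(\rn)^{1/2}$. Define functionals on $\mathfrak A$ by $\ell_n(q)\triangleq\Tr T_nR_n\pi_n(q)R_n$. For $q\ge0$ we have $0\le\ell_n(q)\le\Tr\rn\pi_n(q)$. Choose a subnet along which $d(\hat\rho_n,\rn)$ tends to its upper limit and $\ell_n$ has a weak-$*$ limit $\ell$. By Proposition~\ref{prop}(iii),
\begin{equation}
0\le\ell(q)\le\Tr G_0\pi(q)\qquad\text{for all }q\ge0.
\end{equation}

A positive functional dominated by a state is given by an operator between $0$ and $1$ in the commutant of the cyclic representation of that state \cite[Thm.~2.3.19]{BR}. Since $G_0$ is faithful, this representation is left multiplication on the square-integrable functions of $z$ with Hilbert--Schmidt values, and its cyclic vector is $G_0^{1/2}$. The commutant consists of the right multiplications. Hence there is a test $T$ on the limit system such that
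\begin{equation}
\ell(q)=\Tr T\,G_0^{1/2}\pi(q)G_0^{1/2}\qquad\text{for all }q\in\mathfrak A.\label{RN}
\end{equation}

We claim that $\Tr T_n\rho_{n,t}^{\otimes n}\to\Tr TG_t$ along the subnet, for every $t$. Let $X\triangleq X_t$, $w\triangleq\Tr\rho_0X^2$ and $N\sim\mathcal N(0,w)$. Given $\eta>0$, choose a real trigonometric polynomial $f(y)=\sum_lc_le^{ib_ly}$ with $\mathbb E|e^{N-w/2}-f(N)|\le\eta$. The element $q\triangleq\sum_lc_lu_{b_lX}$ satisfies $\pi_n(q)=f(F_n(X))$ and $\pi(q)=f(F(X))$. For Hermitian $Y$ and $R\ge0$ we have $\|RYR\|_1\le\Tr R^2|Y|$. Proposition~\ref{prop}(i) and (ii) therefore give
\begin{equation}
\big\|G_t-G_0^{1/2}\pi(q)G_0^{1/2}\big\|_1\le\eta.\label{app1}
\end{equation}
Next, $\rho_{n,t}^{\otimes n}=R_n(1+X/\sqrt n)^{\otimes n}R_n$, and the middle factor commutes with $F_n(X)$. Let $\xi_1,\xi_2,\ldots$ be independent outcomes of measuring $X$ on $\rho_0$. They are bounded, with mean zero and variance $w$. Then
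\begin{equation}
\big\|\rho_{n,t}^{\otimes n}-R_n\pi_n(q)R_n\big\|_1\le\mathbb E\bigg|\prod_{i=1}^n\Big(1+\frac{\xi_i}{\sqrt n}\Big)-f\Big(\frac1{\sqrt n}\sum_{i=1}^n\xi_i\Big)\bigg|.\label{app2}
\end{equation}
The logarithm of the product differs from $n^{-1/2}\sum_i\xi_i-w/2$ by a term that vanishes in probability. The product has second moment at most $e^w$, so it is uniformly integrable. By the central limit theorem, the right side of \eqref{app2} tends to $\mathbb E|e^{N-w/2}-f(N)|\le\eta$. Since $\eta$ is arbitrary, \eqref{RN}--\eqref{app2} prove the claim.

Applying the claim to $t=0$ and to the support of $\nu$ gives $\limsup_nd(\hat\rho_n,\rn)=\Tr(G_\nu-G_0)T\le d(G_\nu,G_0)$.

\section{Proof of Lemma~\ref{lem-code}}\label{app-code}

Here and below we use four known inequalities, each valid for $s\in(0,1)$.
\begin{itemize}
\item[(F1)] For $P,Q\ge0$, some test $T$ satisfies $\Tr P(1-T)+\Tr QT\le\Tr P^{1-s}Q^s$ \cite{Aud}.
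\item[(F2)] For every test $T$, $\Tr\sigma T\ge(\Tr\rho T)^{1+1/s}e^{-D_{1+s}(\rho\|\sigma)}$. This follows from data processing \cite{Petz}.
\item[(F3)] A code with $M$ codewords drawn independently from $p$ can be decoded with expected average error probability at most $4M^s\sum_xp(x)\Tr\sigma_x^{1-s}\sigma_p^s$, where $\sigma_p\triangleq\sum_xp(x)\sigma_x$. This is the Hayashi--Nagaoka bound \cite{HN} combined with (F1), as in \cite{Hayashi}.
\item[(F4)] If $X_1,\ldots,X_N$ are drawn independently from $p$ and $\omega$ is an invertible state, then
\[
\mathbb E\,d\Big(\frac1N\sum_{i}\rho_{X_i},\sum_xp(x)\rho_x\Big)\le2\Big(N^{-s}\sum_xp(x)\Tr\rho_x^{1+s}\omega^{-s}\Big)^{1/(1+s)}.
\]
This follows from the soft covering bound of \cite{CG}, since the sandwiched R\'enyi divergence is at most $D_{1+s}$.
\end{itemize}

\step{Step 1: Reliability}
Let $p=p_{n,t}$. We have $\Tr\sigma_0^{1-s}\sigma_p^s\le1$ and $\sigma_p\to\sigma_0$. By (F3), applied to $p^{\times n}$, the expected error probability for a key of class $t$ is at most
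\begin{equation}
4\exp\bigg(\sqrt n\Big[s(L-\eta)-\sum_xt_x\big(1-\Tr\sigma_x^{1-s}\sigma_0^s\big)+o(1)\Big]\bigg).
\end{equation}
As $s\to0$, the sum divided by $s$ tends to $\Ds(t)\ge L$. So the bound vanishes for a small fixed $s$.

\step{Step 2: Soft Covering}
The number $N$ of codewords of class $t$ satisfies $\log N\ge(\Dr(t)+\eta)\sqrt n-O(1)$. With $\omega=\rn$, the expression in parentheses on the right side of (F4) is at most
\begin{equation}
\exp\bigg(\sqrt n\Big[\sum_xt_x\big(\Tr\rho_x^{1+s}\rho_0^{-s}-1\big)-s(\Dr(t)+\eta)\Big]+O(1)\bigg).
\end{equation}
This also vanishes for a small fixed $s$. Hence some realization has average error probability $e_n\to0$ and $d(\bar\rho_n,\hat\rho_n)\to0$.

\step{Step 3: Expurgation}
Let $M$ be the number of messages. Delete the codewords whose error probability exceeds $\sqrt{e_n}$. For each key, split the remaining codewords into groups of size $\lfloor M/n\rfloor$ and delete the remainder. Regard each group as the codebook of a new key, decoded with the old measurement. The maximum error probability is now at most $\sqrt{e_n}$, and the number of keys has grown by a factor of at most $2n$. A fraction at most $\sqrt{e_n}+1/n$ of the codewords was deleted, so $\bar\rho_n$ has moved by at most this amount in trace distance.

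\section{Proofs of Lemmas~\ref{lem-rel} and~\ref{lem-split}}\label{app-weights}

\step{Proof of Lemma~\ref{lem-rel}}
Since the alphabet is finite, there is an $s>0$ such that $\Ds(t(x^n))\le L'-\eta$ implies $D_{1+s}(\sigma_{x^n}\|\sigma_0^{\otimes n})\le(L'-\eta/2)\sqrt n$. For large $n$, every codeword is decoded correctly with probability at least $(1-\epsilon)/2$. By (F2), each codeword with $\Ds\le L'-\eta$ satisfies
\begin{equation}
\Tr\sigma_0^{\otimes n}\Pi_{m|k}\ge\Big(\frac{1-\epsilon}2\Big)^{1+1/s}e^{-(L'-\eta/2)\sqrt n}.\label{count}
\end{equation}
For each key, the left side sums to one over $m$. So each key has $O(e^{(L'-\eta/2)\sqrt n})=o(|\cM|)$ such codewords.

\step{Proof of Lemma~\ref{lem-split} for $S=\infty$}
Along a subsequence, $\nu_n$ converges vaguely to a measure $\mu$. Let $\mathcal G_n\triangleq\{t:|t|\le b_n\}$, where $b_n\to\infty$ so slowly that $\nu_n(\mathcal G_n)$ tends to the mass of $\mu$. The restrictions then converge weakly to $\mu$.

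By (A2) and the separating hyperplane theorem, some centered $A$ satisfies $\Tr\rho_xA\ge1$ for all $x\ne0$. The score $F_n(A)$ has variance at most $\|A\|^2$ in every product state. Its mean is zero in $\rn$ and at least $|t(x^n)|$ in $\rho_{x^n}$. By Chebyshev's inequality, the spectral projection $B_n\triangleq\{F_n(A)>b_n/2\}$ has the required properties.

\step{Proof of Lemma~\ref{lem-split} for $S<\infty$}
Fix $\eta>0$, and call a codeword {\em heavy} if $\Dr>L'+S+\eta$. For large $n$, $N\triangleq|\cM||\cK|\le e^{(L'+S+\eta/4)\sqrt n}$. For a small fixed $s>0$, heavy codewords satisfy $D_{1-s}(\rho_{x^n}\|\rn)\ge(L'+S+\eta/2)\sqrt n$. By (F1), each has a test $B_{x^n}$ with
\begin{equation}
\Tr\rho_{x^n}(1-B_{x^n})+N\Tr\rn B_{x^n}\le\gamma_n\triangleq e^{-s\eta\sqrt n/4}.
\end{equation}
The function $g(y)\triangleq y/(y+\sqrt{\gamma_n})$ is operator monotone. It satisfies $g(y)\le y/\sqrt{\gamma_n}$ for $y\ge0$, and $g(y)\ge y-\sqrt{\gamma_n}$ on $[0,1]$. Put $B_n\triangleq g(\sum B_{x^n})$, where the sum runs over the heavy codewords. Then $\Tr\rn B_n\le\sqrt{\gamma_n}$, and $B_n\ge B_{x^n}-\sqrt{\gamma_n}$ for every heavy codeword.

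This gives the second property for each fixed $\eta$, and hence for some sequence $\eta_n\to0$. The sets $\mathcal G_n\triangleq\{t:\Dr(t)\le L'+S+\eta_n\}$ are uniformly bounded, because $\rho_x\ne\rho_0$ for $x\ne0$. Compactness then gives the first property.

\section{Proof of Lemma~\ref{lem-comb}}\label{app-comb}

We replace $1-B_n$ by a test that nearly commutes with $\pi_n(q)$, in the spirit of quasi-central approximate units \cite{Arveson}. Put $Q_n\triangleq\pi_n(q^{1/2})$. It suffices to construct, for each $\eta>0$, tests $E_n$ with
\begin{equation}
\Tr\rn(1-E_n)\to0,\qquad E_n\le1-B_n+\eta,\qquad \|E_nQ_n-Q_nE_n\|\le3\eta.\label{goal}
\end{equation}
Indeed, a diagonal argument then gives \eqref{goal} with some $\eta_n\to0$. Set $T_n\triangleq Q_nE_nQ_n\le\pi_n(q)$. For $E\in\{E_n,1-E_n\}$ and any $\omega\ge0$ of trace at most one, the Cauchy--Schwarz inequality gives
\begin{equation}
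\Tr\omega Q_nEQ_n\le|\Tr\omega Q_n^2E|+3\eta_n\le\sqrt{\Tr\omega E}+3\eta_n .
\end{equation}
The choices $(\omega,E)=(\rn,1-E_n)$ and $(\omega,E)=(\omega_n',E_n)$ prove the lemma.

\step{Step 1: Rotating the Test}
For a fixed word $g$, we have $\pi_n(g)=V^{\otimes n}$ with a unitary $V=1+O(n^{-1/2})$. The state $\rho'\triangleq V^\dagger\rho_0V$ satisfies $\Tr\rho'^2\rho_0^{-1}=1+\Tr(\rho'-\rho_0)^2\rho_0^{-1}=1+O(1/n)$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Tr\rn\pi_n(g)B_n\pi_n(g)^\dagger=\Tr\rho'^{\otimes n}B_n\le\big(\Tr\rho'^2\rho_0^{-1}\big)^{n/2}\big(\Tr\rn B_n^2\big)^{1/2}\to0.\label{contig}
\end{equation}

\step{Step 2: Averaging}
Choose a finite set $\mathcal F$ of words, closed under inversion, and coefficients $c_g$ with $\|q^{1/2}-\sum_{g\in\mathcal F}c_gg\|\le\eta$. Define
\begin{equation}
\mathcal R_n(B)\triangleq\frac1{|\mathcal F|}\sum_{g\in\mathcal F}\pi_n(g)B\pi_n(g)^\dagger,\qquad \tilde B_n\triangleq\sum_{l\ge0}2^{-l}\mathcal R_n^l(B_n).
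\end{equation}
Then $\tilde B_n\ge B_n$, and $\Tr\rn\tilde B_n\to0$ by \eqref{contig} and dominated convergence. For $g\in\mathcal F$ we also have
\begin{equation}
\pi_n(g)\tilde B_n\pi_n(g)^\dagger\le|\mathcal F|\,\mathcal R_n(\tilde B_n)\le2|\mathcal F|\,\tilde B_n.\label{quasi}
\end{equation}

\step{Step 3: A Slowly Varying Cutoff}
For $R>1$ and $y\ge0$, let
\begin{equation}
f(y)\triangleq\frac1{\log R}\int_R^{R^2}\frac{by}{1+by}\,\frac{\mathrm db}b=\frac1{\log R}\log\frac{1+R^2y}{1+Ry}.
\end{equation}
This function is operator monotone, with $0\le f(y)\le\min\{1,R^2y\}$. On $[0,1]$ it satisfies $f(y)\ge Ry/(1+Ry)\ge y-1/R$. Moreover $yf'(y)\le1/\log R$, so $f(cy)\le f(y)+\log c/\log R$ for $c\ge1$.

Put $E_n\triangleq1-f(\tilde B_n)$. The first two conditions in \eqref{goal} hold once $R\ge1/\eta$. Applying $f$ to \eqref{quasi}, for both $g$ and $g^{-1}$, gives
\begin{equation}
\big\|\pi_n(g)E_n\pi_n(g)^\dagger-E_n\big\|\le\frac{\log(2|\mathcal F|)}{\log R}.
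\end{equation}
Therefore $\|E_nQ_n-Q_nE_n\|\le2\eta+\sum_g|c_g|\log(2|\mathcal F|)/\log R$. This is at most $3\eta$ for a large $R$ that does not depend on $n$.

\section{Proof of Theorem~\ref{thm-closed}}\label{app-closed}

Given $L>0$, scale $t^*$ so that $\Ds(t^*)=L$. Then $J^*\triangleq J(t^*)=(L/\Gamma)^2$ is the minimum of $J$ over $\cT(L,\infty)$.

\step{Lower Bound}
The fidelity satisfies $\|\rho_{n,t}^{1/2}\rho_0^{1/2}\|_1=1-J(t)/(8n)+o(1/n)$ \cite{BC}, and it is multiplicative. Together with $d(\rho,\sigma)^2\le1-\|\rho^{1/2}\sigma^{1/2}\|_1^2$ \cite{FvG}, this gives
\begin{equation}
\limsup_nd(\rho_{n,t^*}^{\otimes n},\rn)^2\le1-e^{-J^*/4}.
\end{equation}
Lemma~\ref{lem-code}, with $\nu$ concentrated at $t^*$, now yields the lower bound in \eqref{closed}.

\step{Upper Bound}
Let $\Lambda_{jk}\triangleq2H(t^*)_{jk}/(\lambda_j+\lambda_k)$. This matrix is centered, and $\Tr\rho_0\Lambda^2=\Tr H(t^*)\Lambda=J^*$. The first-order condition for minimizing $J$ over the convex set $\cT(L,\infty)$ says that $\Tr H(t)\Lambda\ge J^*$ on that set. Let $P\triangleq\{F(\Lambda)>J^*/2\}$. By Proposition~\ref{prop}(i), every probability measure $\nu$ on $\cT(L,\infty)$ satisfies
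\begin{equation}
d(G_\nu,G_0)\ge\Tr(G_\nu-G_0)P\ge2\Phi\Big(\frac L{2\Gamma}\Big)-1.\label{half}
\end{equation}
Theorem~\ref{thm-out} now gives the upper bound.

To compare the bounds, let $b\triangleq\Phi^{-1}(\frac{1+\delta}2)$. The square $[-b,b]^2$ has standard Gaussian measure $\delta^2$ and contains the disc of radius $b$. Hence $\delta^2\ge1-e^{-b^2/2}$, which gives the factor $\sqrt2$.

\step{The Case of Equality}
Suppose that $H(t^*)$ commutes with $\rho_0$. Then $G_{t^*}$ differs from $G_0$ only by a classical shift of length $\sqrt{J^*}$. So \eqref{half} is tight for the point mass at $t^*$, and Theorem~\ref{thm-in} gives equality.

Suppose instead that $H(t^*)$ does not commute with $\rho_0$, and that $L=2\Gamma b$ is achievable. Take $\nu$ from Theorem~\ref{thm-out}. By \eqref{half}, $\Tr(G_\nu-G_0)P=\delta=d(G_\nu,G_0)$. Thus $P$ is an optimal test, and so it commutes with $G_\nu-G_0$.

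After rotating the phase of each mode, $F(\Lambda)$ is multiplication by $\phi(z,y)=\langle\Lambda^\circ,z\rangle+c\cdot y$, where $y$ is the vector of positions. Here $c\ne0$, because $\Lambda\ne\Lambda^\circ$. Let $K(z,m,u)$ be the kernel of $G_\nu-G_0$ in the coordinates of \eqref{kernel}. It is continuous. Commutation with $P$ forces it to vanish whenever
\begin{equation}
\phi(z,m+u/2)>J^*/2>\phi(z,m-u/2).
\end{equation}
For fixed $u$ with $c\cdot u>0$, this describes a nonempty open set of points $(z,m)$. By \eqref{kernel}, $K(\cdot,\cdot,u)$ is the convolution of a Gaussian density with a finite complex measure, so it is real analytic. It therefore vanishes identically. Letting $u\to0$ gives $K(\cdot,\cdot,0)=0$. Hence $\Tr(G_\nu-G_0)P=0$, which contradicts $\delta>0$.

\section{Proof of Theorem~\ref{thm-mix}}\label{app-mix}

We write $\tau(\alpha)$ for $\tau_\beta(\alpha)$. The distance $d(\tau(\alpha),\tau(0))$ is a continuous function of $|\alpha|$ that vanishes at zero and tends to one. Let $\alpha_0>0$ be the largest value of $|\alpha|$ at which it is at most $\delta$. Then $L_1(\delta)$ is the throughput that corresponds to $\operatorname{Re}\alpha=\alpha_0$.

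\step{Proof of (i)}
Put $Z\triangleq\tau(\alpha_0)-\tau(0)$ and $\Sigma\triangleq\operatorname{sgn}Z$. By \eqref{sandwich}, $Z=\tau(0)^{1/2}(e^{c_1y-c_2}-1)\tau(0)^{1/2}$ with real constants $c_1\ne0$ and $c_2$. The range of $\tau(0)^{1/2}$ lies in the domain of the middle factor, because $\Tr\tau(0)e^{2c_1y}<\infty$. All three factors are injective, so $Z$ is injective. Consequently $\Sigma$ is the only Hermitian contraction with $\Tr\Sigma Z=\|Z\|_1$.

The unitary $W(\alpha_0)(-1)^{a^\dagger a}$ maps $\tau(\alpha)$ to $\tau(\alpha_0-\alpha)$. It thus maps $Z$ to $-Z$ and $\Sigma$ to $-\Sigma$. So $f(\alpha)\triangleq\Tr\Sigma\tau(\alpha)$ satisfies $f(\alpha_0-\alpha)=-f(\alpha)$, and in particular $\|Z\|_1=2f(\alpha_0)$. For real $b$, define
\begin{equation}
Z_b\triangleq\tfrac12\tau(\alpha_0+ib)+\tfrac12\tau(\alpha_0-ib)-\tau(\alpha_0).
\end{equation}
Then
\begin{equation}
2\Tr\Sigma Z_b=f(\alpha_0+ib)-f(ib)-\|Z\|_1=\Tr\big[W(ib)^\dagger\Sigma W(ib)Z\big]-\|Z\|_1\le0.\label{spread}
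\end{equation}

Suppose that equality holds for all $|b|\le\alpha_0\tan\theta$. By uniqueness, $\Sigma$ commutes with $W(ib)=e^{i\sqrt2by}$ for these $b$, and hence for all real $b$. So $\Sigma$ is multiplication by a function of $y$ with values $\pm1$. Both values occur on sets of positive measure, since $\Tr Z=0$ and $Z\neq0$. As $\Sigma$ commutes with $Z$, the kernel of $Z$ vanishes on a set of positive measure in the plane. But by \eqref{kernel}, it vanishes only on the line $m=\alpha_0/\sqrt2$. Hence \eqref{spread} is strict for some $|b|\le\alpha_0\tan\theta$. Fix such a $b$.

For $p\in(0,1)$, let $\Sigma_p\triangleq\operatorname{sgn}(Z+pZ_b)$. Then
\begin{equation}
\|Z+pZ_b\|_1\le\|Z\|_1+p\Tr\Sigma_pZ_b.
\end{equation}
As $p\to0$ we have $\Tr\Sigma_pZ\to\|Z\|_1$, so uniqueness forces $\Sigma_p\to\Sigma$ in the weak-$*$ topology. Thus $\frac12\|Z+pZ_b\|_1<\delta$ for small $p$. The left side is $d(G_\nu,G_0)$ for the measure with masses $1-p$, $p/2$ and $p/2$ at $\alpha_0$, $\alpha_0+ib$ and $\alpha_0-ib$. These points lie in the sector and have real part $\alpha_0$. By continuity, they can be multiplied by a factor larger than one without violating \eqref{main}. Theorem~\ref{thm-in} gives $L^*(\delta)>L_1(\delta)$.

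\step{Proof of (ii)}
Let $\Psi$ be the average of $\tau((y_0+ip_0)/\sqrt2)$ over $p_0\sim\mathcal N(0,w)$. This is a Gaussian state with covariance $\operatorname{diag}(v(\beta),v(\beta)+w)$. It is a displaced and squeezed thermal state whose parameter $\beta'$ solves $v(\beta')^2=v(\beta)(v(\beta)+w)$. Raising such a state to the power $1-s$ and normalizing multiplies its covariance by $v((1-s)\beta')/v(\beta')$. Integrating the product of two Gaussian Wigner functions then gives, for $s\in(0,1)$,
\begin{equation}
\Tr\tau(0)^s\Psi^{1-s}=c(s)\exp\Big(-\frac{y_0^2}{2V(s)}\Big),\qquad V(s)\triangleq v(s\beta)+v(\beta)\frac{v((1-s)\beta')}{v(\beta')},\label{chernoff}
\end{equation}
where $c(s)>0$ is smooth and does not depend on $y_0$.

For $w=0$ and $s=1/2$, we have $c=1$ and $V=\coth(5/2)<1.014$. By (F1), a single composition must therefore satisfy
\begin{equation}
y_0^2\le2\cdot1.014\,\log\frac1{1-\delta}.\label{single}
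\end{equation}

As $w\to\infty$, $V(s)$ increases to $v(s\beta)+v(\beta)/(1-s)$. This limit is at least $\frac12\psi(s)$, where $\psi(s)\triangleq\coth(5s)+1/(1-s)$. The function $\psi$ is convex, with $\psi(0.25)>2.512$, $-0.18<\psi'(0.25)<0$ and $\psi'(0.3)>0$. Hence $\min\psi>2.5$. By monotone convergence and compactness, we can fix $w$ with $V_*\triangleq\min_sV(s)>1.25$. The minimizer $s_*$ lies in $(0,1)$, because $V$ diverges at both endpoints.

Let $(P_i,e_i)$ and $(Q_j,f_j)$ be the eigenvalues and eigenvectors of $\tau(0)$ and $\Psi$. The bound of Nussbaum and Szko{\l}a \cite{NS} states that
\begin{equation}
1-d(\Psi,\tau(0))\ge\frac12\sum_{i,j}\min\{P_i,Q_j\}\,|\langle e_i|f_j\rangle|^2.
\end{equation}
Put $\xi\triangleq\log(P_i/Q_j)$, so that $\min\{P_i,Q_j\}\ge P_i^{s_*}Q_j^{1-s_*}e^{-|\xi|}$. Consider the law on pairs $(i,j)$ proportional to $P_i^{s_*}Q_j^{1-s_*}|\langle e_i|f_j\rangle|^2$. Under it, the mean and variance of $\xi$ are the first two derivatives of the logarithm of \eqref{chernoff} at $s_*$. They are $O(1)$ and $O(y_0^2)$, respectively. Jensen's inequality gives
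\begin{equation}
1-d(\Psi,\tau(0))\ge\exp\Big(-\frac{y_0^2}{2V_*}-O(y_0)\Big).\label{mixed}
\end{equation}

Finally, assume that $\tan^2\theta\ge w$, and condition $p_0$ on $|p_0|\le y_0\tan\theta$ so that all displacements lie in the sector. This moves $\Psi$ by at most $2e^{-y_0^2/2}$ in trace distance, which is negligible compared with \eqref{mixed}. Hence $y_0^2=(2V_*-o(1))\log\frac1{1-\delta}$ is achievable as $\delta\uparrow1$. Comparing with \eqref{single}, the lower limit of $L^*(\delta)/L_1(\delta)$ is at least $\sqrt{1.25/1.014}>1.1$.

\section{Proof of Theorem~\ref{thm-log}}\label{app-log}

Only the two estimates that involve the receiver need to be changed. In both, take $s=b/\log n$ for a small constant $b>0$, and write $\kappa(t)\triangleq\sum_xt_x\kappa_x$.

For achievability, take $\lceil e^{(L-\eta)\sqrt n\log n}\rceil$ messages, where $\kappa(t)\ge2L$ on the support of $\nu$. The receiver first measures $\{\Pi_0,1-\Pi_0\}$ on each output, which replaces $\sigma_x$ by a Bernoulli law with parameter $\kappa_x$. For this channel and $p=p_{n,t}$, we have $\Tr\sigma_x^{1-s}\sigma_p^s\to1-\kappa_x+\kappa_xe^{-b/2}$. The bound in Step~1 of Appendix~\ref{app-code} becomes
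\begin{equation}
4\exp\Big(\sqrt n\big[b(L-\eta)-(1-e^{-b/2})\kappa(t)+o(1)\big]\Big),
\end{equation}
which vanishes for small $b$. The rest of the proof of Theorem~\ref{thm-in} is unchanged.

For the converse, replace $\sigma_0$ as the reference state in \eqref{count} by
\begin{equation}
\sigma'\triangleq\Big(1-\frac1{\sqrt n}\Big)\sigma_0+\frac1{\sqrt n}\cdot\frac{1-\Pi_0}{\Tr(1-\Pi_0)}.
\end{equation}
Then $D_{1+s}(\sigma_0\|\sigma')=O(n^{-1/2})$ and $\Tr\sigma_x^{1+s}\sigma'^{-s}\to1+\kappa_x(e^{b/2}-1)$. Uniformly over bounded $t=t(x^n)$,
\begin{equation}
D_{1+s}(\sigma_{x^n}\|\sigma'^{\otimes n})\le\Big(\frac{e^{b/2}-1}b\,\kappa(t)+o(1)\Big)\sqrt n\log n.
\end{equation}
The prefactor in \eqref{count} is now $n^{-O(1)}$. For small $b$, the counting argument of Lemma~\ref{lem-rel} shows that $\nu_n$ gives vanishing mass to each bounded subset of $\{t:\kappa(t)/2\le L-\eta\}$. So the measure $\mu$ of Lemma~\ref{lem-split}, with $S=\infty$, is carried by $\{t:\kappa(t)/2\ge L\}$. The rest of the proof of Theorem~\ref{thm-out} is unchanged.

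\end{document}
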